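\documentclass[12pt]{amsart}
\usepackage[scale=0.84]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}

\title[The local time at infinity of logistic CSBPs]{A short proof of the local time identity for continuous-state branching processes with logistic competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foucart proved that the local time at $\infty$ of a reflected logistic continuous-state branching process $Z$ is distributed as the local time at $0$ of a diffusion $V$, the bidual of $Z$. We give a short proof by constructing both local times as limits of occupation functionals that have equal means. The argument consists of one differential equation for the occupation measure of $V$, the Cauchy--Schwarz inequality and a second moment bound. The generator of $Z$ plays no part. The law of the first explosion time, on which the original proof depends, is obtained as a by-product. The duality for the minimal process and the dimension of the set of explosion times follow in a few lines.
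\end{abstract}

\maketitle

\section{Introduction}

A logistic continuous-state branching process (LCSBP), as defined by Lambert \cite{Lambert}, describes a population that reproduces according to a branching mechanism $\Psi$ and loses mass through competition at rate $\frac c2z^2$ when its size is $z$. Foucart \cite{F19} showed that such a process $Z$ may explode, and that for some mechanisms it can be reflected at $\infty$. He described its semigroup through a Laplace duality with a diffusion $U$. In \cite{F21} he added a second diffusion $V$, called the bidual process:
\[
Z\ \overset{\text{Laplace dual}}{\longleftrightarrow}\ U\ \overset{\text{Siegmund dual}}{\longleftrightarrow}\ V .
\]
If $\Lambda_z$ denotes the exponential law with rate $z$, the two dualities combine into the intertwining relation
\begin{equation}\label{intro}
\E_z[1-e^{-xZ_t}]=\PP_{\Lambda_z}(V_t\le x).
\end{equation}
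The central result of \cite{F21}, Theorem 3.8 there, says that the local time of $Z$ at $\infty$ and the local time of $V$ at $0$ have the same law, and determines when the set of explosion times is bounded.

The proof in \cite{F21} first finds the law of the explosion time. An eigenfunction of $V$ is transformed into an eigenfunction of the generator of $Z$. The Lamperti representation of $Z$ provides an associated local martingale, which is stopped at explosion. The resulting formula is inserted, together with an identity between resolvents, into the expression of Blumenthal and Getoor \cite{BG64} for the exponent of an inverse local time. A separate study of Siegmund duality identifies $V$ as a diffusion.

Our purpose is to read the local time directly from \eqref{intro}. Divide both sides by the mass $M(x)$ that the speed measure of $V$ gives to $[0,x]$, and integrate in time. The functionals
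\[
\frac1{M(x)}\int_0^t(1-e^{-xZ_r})\,\ddr r\qquad\text{and}\qquad \frac1{M(x)}\int_0^t\ind_{\{V_r\le x\}}\,\ddr r
\]
then have equal means. As $x\to0$, their potentials converge uniformly, and so the functionals themselves converge. The Cauchy--Schwarz inequality shows that $x/M(x)\to0$, which forces the first limit to grow only when $Z=\infty$. The two limits are therefore the two local times. Their means agree, and the mean of a local time, as a function of time, determines its law.

This removes the eigenfunctions, the generator and martingale problem of $Z$, the time change, and the preliminary study of the explosion time. It also gives a pathwise formula for the local time at $\infty$. The uniform convergence and the relation \eqref{intro} both come from a single differential equation, so no theorem on Siegmund duality is needed either. We take for granted the construction of $Z$ and $U$ in \cite{F19}, which is also the starting point of \cite{F21}, and textbook facts about diffusions and local times. No result of \cite{F21} is used.

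The process $V$, the relation \eqref{intro}, and the identities in law and dimension formula reproved below are due to Foucart \cite{F21}. Siegmund duality for diffusions goes back to Cox and R\"osler \cite{CR}; see also \cite[Lemma 2.2]{AOW}. Deducing the convergence of additive functionals from that of their potentials is a classical method of Volkonsky and Dynkin; see \cite[Theorem 6.4]{Dynkin} and \cite[Chapter IV]{BG}. Patie, Savov and Zhao \cite{PSZ} showed that intertwined semigroups share their inverse local time, under hypotheses that involve the adjoint of the intertwining operator between $L^2$ spaces of excessive measures. We do not rely on their theorem. For duality methods in more general branching models, see \cite{FV,FR}. We know of no proof of the local time identity for LCSBPs other than that of \cite{F21}.

Section \ref{sec:prelim} collects the background and Section \ref{sec:main} contains the statements. Section \ref{sec:remark} explains why an intertwining alone is not enough. The proofs are in Section \ref{sec:proofs}. They use one general convergence result, which is proved in Section \ref{sec:af}.

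\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.} All processes take values in $[0,\infty]$ and have infinite lifetime. A subscript on $\PP$ or $\E$ indicates the starting point or the initial law. We write $\|\cdot\|$ for the supremum norm on $[0,\infty]$ and $\R_X^qf(y):=\E_y\int_0^\infty e^{-qt}f(X_t)\,\ddr t$ for the resolvent of $X$. We agree that $\infty\times0=0$. The exponential laws $\Lambda_z$ are completed by $\Lambda_\infty:=\delta_0$ and $\Lambda_0:=\delta_\infty$, so that
\[
\Lambda_z[0,x]=1-e^{-xz},\qquad z\in[0,\infty],\ x\in(0,\infty).
\]
We set $\Lambda f(z):=\int f\,\ddr\Lambda_z$.

\subsection{Local times}\label{sec:lt}
Let $X$ be a Hunt process, for instance a diffusion or a c\`adl\`ag Feller process. A \emph{local time} of $X$ at a point $b$ is a nondecreasing continuous additive functional $L$, not identically zero, such that $\ddr L$ is carried by $\{t:X_t=b\}$. We recall the following from \cite[Section V.3]{BG} and \cite[Chapter IV]{Bertoin}.

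A local time exists if and only if $b$ is regular for itself, and it is then unique up to a constant factor. Under $\PP_b$, its right-continuous inverse is a possibly killed subordinator, whose closed range is the closure of $\{t:X_t=b\}$. Let $\kappa$ be its Laplace exponent. The set $\{t:X_t=b\}$ is a.s.\ bounded if $\kappa(0)>0$, and a.s.\ unbounded otherwise. If $H$ is the hitting time of $b$, the strong Markov property at $H$ and a change of variable give
\begin{equation}\label{potential}
\E_y\int_0^\infty e^{-qt}\,\ddr L_t=\frac{\E_y[e^{-qH}]}{\kappa(q)},\qquad q>0 .
\end{equation}

\subsection{The diffusions $U$ and $V$}\label{sec:UV}
Fix $c>0$ and a branching mechanism
\[
\Psi(x)=-\lambda+\frac{\sigma^2}2x^2+\gamma x+\int_0^\infty\big(e^{-xh}-1+xh\ind_{\{h\le1\}}\big)\pi(\ddr h),
\]
with $\lambda,\sigma\ge0$, $\gamma\in\mathbb R$ and $\int(1\wedge h^2)\pi(\ddr h)<\infty$. This function is convex and continuous on $[0,\infty)$, and smooth on $(0,\infty)$. Put
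\[
m(x):=\exp\int_1^x\frac{2\Psi(y)}{cy}\,\ddr y,\qquad s(x):=\frac{2}{cx\,m(x)},\qquad M(x):=\int_0^xm,\qquad S(x):=\int_0^xs,
\]
and $\mathcal E:=\frac c2S(1)$. Let $U$ and $V$ be the diffusions whose generators on $(0,\infty)$ are, respectively,
\begin{equation}\label{generators}
\mathscr Ag=\frac c2xg''-\Psi g'=\frac1s\Big(\frac{g'}m\Big)',\qquad
\mathscr Gf=\frac c2xf''+\Big(\frac c2+\Psi\Big)f'=\frac1m\Big(\frac{f'}s\Big)',
\end{equation}
and whose behavior at $0$ is given in Table \ref{table}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Condition & $0$ for $U$ & $0$ for $V$ & $\infty$ for $Z$\\
\hline
$\mathcal E=\infty$ & exit & entrance & entrance\\
\hline
$\mathcal E<\infty$, $2\lambda/c<1$ & regular absorbing & regular reflecting & regular reflecting\\
\hline
$2\lambda/c\ge1$ & entrance & exit & exit\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{The three regimes.}\label{table}
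\end{table}

The boundaries of $U$ are classified in \cite[Lemma 5.2]{F19}. In particular $\infty$ is natural or an entrance, so $U$ never reaches it. The classification for $V$ follows by exchanging $s$ and $m$ in Feller's tests. Thus $\infty$ is natural or an exit for $V$, and we treat it as an absorbing state. When $2\lambda/c<1$, the time that $V$ spends at $0$ has zero Lebesgue measure. We write $\tau_0$ for the hitting time of $0$ by $U$, and $T_y$ for the hitting time of $y$ by $V$. In the reflecting regime
\begin{equation}\tag{R}\label{R}
\mathcal E<\infty\quad\text{and}\quad2\lambda/c<1,
\end{equation}
the functions $S$ and $M$ are finite on $[0,\infty)$ and tend to $0$ at $0$.

\subsection{Logistic CSBPs}
The following result is all that we need to know about $Z$.

\begin{theorem}[{\cite[Section 3]{F19}}]\label{background}
The minimal LCSBP with parameters $(\Psi,c)$ has a c\`adl\`ag Feller extension $Z$ on $[0,\infty]$ such that
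\begin{equation}\label{laplace}
\E_z[e^{-xZ_t}]=\E_x[e^{-zU_t}],\qquad z\in[0,\infty],\ x\in(0,\infty),\ t\ge0 .
\end{equation}
The state $0$ is absorbing for $Z$, and $\infty$ behaves as in Table \ref{table}.
\end{theorem}

Let $\zeta_0$ and $\zeta_\infty$ be the hitting times of $0$ and $\infty$ by $Z$. By quasi-left-continuity, $\zeta_\infty$ is also a.s.\ the first time at which $Z_{t-}$ or $Z_t$ is infinite. The minimal process is $Z_t^{\min}=Z_{t\wedge\zeta_\infty}$. We denote by $\mathcal I$ the closure of $\{t\geq 0:Z_t=\infty\}$.

\section{Main results}\label{sec:main}

The first statement contains \cite[Theorem 3.8]{F21}.

\begin{theorem}[Local time at infinity]\label{main}
Assume \eqref{R}.
\begin{itemize}
\item[i)] There are local times $L^Z$ of $Z$ at $\infty$ and $L^V$ of $V$ at $0$ such that, for every $t\ge0$ and every initial law,
\[
L_t^Z=\lim_{x\to0}\frac1{M(x)}\int_0^t(1-e^{-xZ_r})\,\ddr r,\qquad L_t^V=\lim_{x\to0}\frac1{M(x)}\int_0^t\ind_{\{V_r\le x\}}\,\ddr r\qquad\text{in }L^2 .
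\]
\item[ii)] The process $L^Z$ under $\PP_\infty$ has the law of $L^V$ under $\PP_0$. Equivalently, the Laplace exponents $\kappa_Z$ and $\kappa_V$ of their inverses are equal. More generally, $(\zeta_\infty,L^Z)$ under $\PP_z$ has the law of $(T_0,L^V)$ under $\PP_{\Lambda_z}$, for every $z\in[0,\infty]$.
\item[iii)] One has $\kappa_Z(0)>0$, that is, $\mathcal I$ is $\PP_\infty$-a.s.\ bounded, if and only if $\Psi$ is positive near $\infty$. This happens exactly when $-\Psi$ is not the Laplace exponent of a subordinator.
\end{itemize}
\end{theorem}

\begin{remark}
The proof in \cite{F21} normalizes local times by $\kappa(1)=1$. To obtain that normalization, multiply $L^Z$ and $L^V$ by the same constant $\kappa_Z(1)=\kappa_V(1)$. Note also that we do not assume that $\infty$ is regular for itself. This follows from i).
\end{remark}

The next corollaries recover the identities in law of Theorems 3.2 and 3.5 of \cite{F21}, and its Theorems 3.7 and 3.10.

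\begin{corollary}[Extinction and first explosion times]\label{cor:times}
Let $z\in(0,\infty]$. In all three regimes, $\zeta_0$ under $\PP_z$ has the law of $T_\infty$ under $\PP_{\Lambda_z}$. If $\mathcal E<\infty$, then $\zeta_\infty$ under $\PP_z$ has the law of $T_0$ under $\PP_{\Lambda_z}$.
\end{corollary}

\begin{remark}
When $2\lambda/c<1$, the classical formula $\E_y[T_\infty]=\int_y^\infty M(x)s(x)\,\ddr x$ gives
\[
\E_z[\zeta_0]=\int_0^\infty(1-e^{-zx})M(x)s(x)\,\ddr x .
\]
For finite $z$ this differs from the expression in \cite[Theorem 3.2]{F21}, whose derivation omits the contribution $M(y)\int_y^\infty s$ to $\E_y[T_\infty]$.
\end{remark}

\begin{corollary}[Duality for the minimal process]\label{cor:min}
Assume \eqref{R}, and let $U^{\mathrm r}$ be the diffusion with generator $\mathscr A$ reflected at $0$. Then $\E_z[e^{-xZ_t^{\min}}]=\E_x[e^{-zU_t^{\mathrm r}}]$ for all $x,z\in(0,\infty)$ and $t\ge0$.
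\end{corollary}

\begin{corollary}[Dimension of the set of explosion times]\label{cor:dim}
Under \eqref{R}, the Hausdorff and packing dimensions of $\mathcal I$ both equal $2\lambda/c$, $\PP_\infty$-a.s.
\end{corollary}

\section{A remark on intertwining and local times}\label{sec:remark}

An intertwining that matches two boundary points need not match local times. Replace $Z$ by a three-dimensional Bessel process, $V$ by a reflected Brownian motion, and $\Lambda_z$ by the uniform law on $[0,z]$, with $\Lambda_0=\delta_0$. This kernel intertwines the two semigroups, see \cite{RP}. Yet $V$ has a local time at $0$, while $Z$ never returns there.

In this example one may take $M(x)=x$, and $\Lambda_z[0,x]/M(x)$ tends to $1/z$ as $x\to0$. The functional of $Z$ that corresponds to the local time of $V$ is thus $\int_0^t\ddr r/Z_r$, which grows away from the boundary. For LCSBPs this is excluded by inequality \eqref{CS} below.

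\section{Proofs of the main results}\label{sec:proofs}

\subsection{A differential equation and the key identity}
In this subsection $\Psi$ is arbitrary. Fix $q>0$ and a probability measure $\mu$ on $[0,\infty]$. For $x\in(0,\infty)$, set
\begin{equation}\label{defv}
F(x):=\mu[0,x],\qquad v(x):=\int_0^\infty e^{-qt}\,\PP_\mu(V_t\le x)\,\ddr t .
\end{equation}
Both $F$ and $qv$ are nondecreasing and take values in $[0,1]$. If $2\lambda/c<1$, then $v(0+)=0$, because $V$ spends no time at $0$.

\begin{lemma}\label{lem:ode}
The function $v$ has a locally Lipschitz derivative on $(0,\infty)$, and
\begin{equation}\label{ode}
(v'/m)'=(qv-F)\,s\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(0,\infty)$ and $f(y):=\int_y^\infty\varphi s$. By \eqref{generators},
\[
\mathscr Gf(y)=-\frac{\varphi'(y)}{m(y)}=\int_y^\infty(\varphi'/m)' .
\]
Since $f$ is constant near each boundary, $f(V_t)-\int_0^t\mathscr Gf(V_r)\,\ddr r$ is a martingale in all three regimes. Hence $\nu(\mathscr Gf)=q\nu(f)-\mu(f)$, where $\nu:=\mu\R_V^q$. The distribution functions of $\nu$ and $\mu$ are $v$ and $F$, so Fubini's theorem turns this equality into
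\[
\int_0^\infty v\,(\varphi'/m)'=\int_0^\infty(qv-F)\,s\,\varphi .
\]
This is \eqref{ode} in the sense of distributions. The right-hand side of \eqref{ode} is locally bounded, and $m$ is smooth and positive. So $v$ agrees a.e.\ with a function that has a locally Lipschitz derivative, and it agrees everywhere because it is monotone.
\end{proof}

We deduce \eqref{intro}, in the integrated form that we shall use.

\begin{lemma}\label{lem:key}
For $z\in[0,\infty]$ and $x\in(0,\infty)$,
\begin{equation}\label{key}
\E_z\int_0^\infty e^{-qt}(1-e^{-xZ_t})\,\ddr t=\E_{\Lambda_z}\int_0^\infty e^{-qt}\ind_{\{V_t\le x\}}\,\ddr t .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{ode} reads $qv-\mathscr Av=F$. It\^o's formula holds for functions with a locally Lipschitz derivative \cite[Problem 3.7.3]{KS}. Applied up to the exit time $\rho_n$ of $U$ from $(1/n,n)$, it gives
\[
v(x)=\E_x\int_0^{\rho_n}e^{-qt}F(U_t)\,\ddr t+\E_x\big[e^{-q\rho_n}v(U_{\rho_n})\big].
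\]
Since $U$ does not reach $\infty$, we have $\rho_n\uparrow\tau_0$. As $v$ is bounded, the last term tends to $v(0+)\E_x[e^{-q\tau_0}]$. This product is zero: the first factor vanishes if $2\lambda/c<1$, and the second if $2\lambda/c\ge1$. Therefore
\begin{equation}\label{FK}
v(x)=\E_x\int_0^{\tau_0}e^{-qt}F(U_t)\,\ddr t .
\end{equation}
For $\mu=\Lambda_z$ we have $F(U_t)\ind_{\{t<\tau_0\}}=1-e^{-zU_t}$, and \eqref{key} follows from \eqref{laplace}.
\end{proof}

\begin{remark}
Take $\mu=\delta_y$ in \eqref{FK}, with $y\in(0,\infty)$. Inverting the Laplace transform gives $\PP_y(V_t\le x)=\PP_x(U_t\ge y)$. Indeed both sides are continuous in $t>0$, since the paths are continuous and the marginals have no atom in $(0,\infty)$. So our $V$ is the Siegmund dual of $U$, which is how it is defined in \cite{F21}. Test functions like those of Lemma \ref{lem:ode} are used in \cite[Section 6]{F21}, after Bertoin and Le Gall \cite{BLG}, for the converse task of finding the generator of an abstract dual.
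\end{remark}

\subsection{Proof of Theorem \ref{main}}
Assume \eqref{R}, and put
\[
j_x(y):=\frac{\ind_{[0,x]}(y)}{M(x)},\qquad k_x(z):=\frac{1-e^{-xz}}{M(x)} .
\]

\noindent\emph{Proof of i).} We check the two hypotheses of Proposition \ref{prop:af} for these families.

First, the potentials converge uniformly. Fix $q>0$ and take $\mu=\delta_y$ in \eqref{defv}, with $y\in[0,\infty]$. By \eqref{ode}, $|(v'/m)'|\le s$. Hence $v'/m$ has a finite limit $u_q(y)$ at $0$, and $|v'/m-u_q(y)|\le S(x)$ on $(0,x]$. Integrating against $m$ and using $v(0+)=0$, we get $|v(x)/M(x)-u_q(y)|\le S(x)$. Now $v(x)/M(x)=\R_V^qj_x(y)$, and \eqref{key} says that $\R_Z^qk_x=\Lambda\R_V^qj_x$. Therefore
\begin{equation}\label{uniform}
\|\R_V^qj_x-u_q\|\le S(x)\qquad\text{and}\qquad\|\R_Z^qk_x-\Lambda u_q\|\le S(x),
\end{equation}
and $S(x)\to0$ as $x\to0$. For $y=0$ we have $F=1$, so $v'/m$ is nonincreasing and
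\begin{equation}\label{positive}
\Lambda u_q(\infty)=u_q(0)\ge v(x)/M(x)>0 .
\end{equation}

Second, the functions concentrate at the boundary. This is clear for $j_x$, which vanishes outside $[0,x]$. For $k_x$, recall that $s(y)m(y)=2/(cy)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
S(x)M(x)\ge\Big(\int_0^x\sqrt{\frac2{cy}}\,\ddr y\Big)^2=\frac{8x}c,\qquad\text{so that}\qquad k_x(z)\le\frac{xz}{M(x)}\le\frac c8\,zS(x).
\end{equation}
Thus $k_x\to0$ uniformly outside every neighbourhood of $\infty$.

Proposition \ref{prop:af} now yields i). The limits $L^Z$ and $L^V$ do not depend on $q$, and the proposition also gives, for every $q>0$,
\begin{equation}\label{potentials}
\E_y\int_0^\infty e^{-qt}\,\ddr L^V_t=u_q(y),\qquad \E_z\int_0^\infty e^{-qt}\,\ddr L^Z_t=\Lambda u_q(z).
\end{equation}

\noindent\emph{Proof of ii).} By \eqref{potential} and \eqref{potentials},
\[
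\frac{\E_z[e^{-q\zeta_\infty}]}{\kappa_Z(q)}=\frac{\E_{\Lambda_z}[e^{-qT_0}]}{\kappa_V(q)},\qquad q>0,\ z\in[0,\infty].
\]
At $z=\infty$ both numerators equal $1$, so $\kappa_Z=\kappa_V$. The inverse local times therefore have the same law, and so do the local times. Cancelling the denominators shows next that $\zeta_\infty$ under $\PP_z$ has the law of $T_0$ under $\PP_{\Lambda_z}$. Each local time is zero until this hitting time, and the strong Markov property at that time completes the proof.

\medskip
\noindent\emph{Proof of iii).} By ii) and Section \ref{sec:lt}, $\kappa_Z(0)>0$ if and only if the zero set of $V$ is bounded with positive $\PP_0$-probability. As $S$ is a scale function of $V$ and $\infty$ is absorbing,
\[
\PP_y(T_0=\infty)=S(y)/S(\infty),\qquad y\in(0,\infty).
\]
If $S(\infty)<\infty$, then with positive probability $V$ reaches $1$ and never returns to $0$. If $S(\infty)=\infty$, then $V$ stays finite and a.s.\ returns to $0$ after every integer time. So $\kappa_Z(0)>0$ if and only if $S(\infty)<\infty$.

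We decide this by convexity, as in \cite{F21}. Suppose that $\Psi(a)>0$ for some $a>0$. Since $\Psi(0)\le0$, we have $\Psi(x)/x\ge\Psi(a)/a$ for $x\ge a$. Then $\Psi$ is positive near $\infty$, the function $s$ decays at least exponentially, and $S(\infty)<\infty$. Otherwise $\Psi\le0$ everywhere, which means that $-\Psi$ is the Laplace exponent of a possibly killed subordinator. Then $s(x)\ge2/(cx)$ for $x\ge1$, and $S(\infty)=\infty$. \qed

\subsection{Proof of Corollary \ref{cor:times}}
Following \cite{F21}, let $x\to\infty$ in \eqref{key}. Since $0$ is absorbing for $Z$ and $\infty$ is absorbing for $V$, we obtain
\[
\E_z\int_0^{\zeta_0}e^{-qt}\,\ddr t=\E_{\Lambda_z}\int_0^{T_\infty}e^{-qt}\,\ddr t,\qquad q>0,
\]
which is the first claim. Under \eqref{R}, the second claim is part of Theorem \ref{main}-ii). If $2\lambda/c\ge1$, then $\infty$ is absorbing for $Z$ and $0$ is absorbing for $V$. Letting $x\to0$ in \eqref{key} gives $\E_z[e^{-q\zeta_\infty}]=\E_{\Lambda_z}[e^{-qT_0}]$. \qed

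\subsection{Proof of Corollary \ref{cor:min}}
Fix $q>0$. Write $v_z$ for the function \eqref{defv} with $\mu=\Lambda_z$, and put $p:=\E_z[e^{-q\zeta_\infty}]$. As in \cite{F21}, we split the resolvent at $\zeta_\infty$. By \eqref{key} and the strong Markov property,
\[
w(x):=\E_z\int_0^\infty e^{-qt}\big(1-e^{-xZ_t^{\min}}\big)\,\ddr t=v_z(x)+p\Big(\frac1q-v_\infty(x)\Big).
\]
Lemma \ref{lem:ode} gives $(qw-\mathscr Aw)(x)=1-e^{-zx}$. The limit $(v_z'/m)(0+)$ exists by \eqref{ode} and equals $\lim_{x\to0}v_z(x)/M(x)=\Lambda u_q(z)$. Hence, by \eqref{potential} and \eqref{potentials},
\[
(w'/m)(0+)=\Lambda u_q(z)-p\,\Lambda u_q(\infty)=0 .
\]
This is the reflecting boundary condition for $\mathscr A$. As $\infty$ is inaccessible, the only bounded solution of this boundary problem is $x\mapsto\E_x\int_0^\infty e^{-qt}(1-e^{-zU_t^{\mathrm r}})\,\ddr t$; see \cite[Chapter II]{BS}. The two sides of the claimed identity thus have the same Laplace transform in $t$. Both are right-continuous, so they are equal. \qed

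\subsection{Proof of Corollary \ref{cor:dim}}
Take $\mu=\delta_0$ in \eqref{defv}, and write $u:=u_q(0)=1/\kappa_Z(q)$. By \eqref{uniform}, $u\le S(x)+1/(qM(x))$. Integrating \eqref{ode} over $(0,x]$, and using $v'\ge0$ and \eqref{positive}, we also have
\[
u\ge\int_0^x(1-qv)\,s\ge S(x)\big(1-quM(x)\big).
\]
Together these give bounds of the type found by Kac and Krein \cite{KK}:
\[
\frac12\min\Big(\frac1{S(x)},\,qM(x)\Big)\le\kappa_Z(q)\le\frac1{S(x)}+qM(x),\qquad x,q>0 .
\]
Let $\alpha:=2\lambda/c\in[0,1)$. Since $\Psi(0+)=-\lambda$, we have $m(x)=x^{-\alpha+o(1)}$ and $s(x)=x^{\alpha-1+o(1)}$ as $x\to0$. Hence $M(x)=x^{1-\alpha+o(1)}$ and $S(x)=x^{\alpha+o(1)}$. (When $\alpha=0$, the upper bound on $S$ is just $S(x)\le S(1)<\infty$.) Choosing $x=1/q$ gives $\kappa_Z(q)=q^{\alpha+o(1)}$ as $q\to\infty$. The Hausdorff and packing dimensions of the range of a subordinator with exponent $\kappa$ are a.s.\ the lower and upper limits of $\log\kappa(q)/\log q$ as $q\to\infty$ \cite[Chapter 5]{BertoinSub}. Here both equal $\alpha$. \qed

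\section{Convergence of occupation functionals to a local time}\label{sec:af}

This section does not depend on the rest of the paper, apart from the definition of a local time. The argument is the classical second moment method credited in the introduction.

\begin{proposition}\label{prop:af}
Let $X$ be a Hunt process on $[0,\infty]$, let $b\in[0,\infty]$ and let $q>0$. Let $(f_x)_{x>0}$ be bounded nonnegative Borel functions such that, as $x\to0$,
\begin{itemize}
\item[a)] $\R_X^qf_x$ converges uniformly to a function $u$ with $u(b)>0$;
\item[b)] $f_x\to0$ uniformly outside every neighbourhood of $b$.
\end{itemize}
Then $X$ has a local time $L$ at $b$ such that $A_t^x:=\int_0^tf_x(X_r)\,\ddr r\to L_t$ in $L^2$, for every $t$ and every initial law. Moreover $\E_y\int_0^\infty e^{-qt}\,\ddr L_t=u(y)$ for all $y$.
\end{proposition}

\begin{proof}
Set $Y_t^x:=\int_0^te^{-qr}f_x(X_r)\,\ddr r$ for $t\in[0,\infty]$. Given $x,x'>0$, put
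\[
f:=f_x-f_{x'},\qquad D:=Y^x-Y^{x'},\qquad\varepsilon:=\|\R_X^qf\|,\qquad K:=\|\R_X^qf_x\|+\|\R_X^qf_{x'}\| .
\]
By the Markov property, $\E[D_\infty-D_t\mid\mathcal F_t]=e^{-qt}\R_X^qf(X_t)$. Hence
\[
\E[D_\infty^2]=2\,\E\int_0^\infty(D_\infty-D_t)\,\ddr D_t=2\,\E\int_0^\infty e^{-2qt}f(X_t)\,\R_X^qf(X_t)\,\ddr t\le2K\varepsilon .
\]
Also, the continuous process $D$ stays within $\varepsilon$ of the martingale $\E[D_\infty\mid\mathcal F_t]$. Doob's inequality along rational times gives
\[
\E\Big[\sup_tD_t^2\Big]^{1/2}\le2\sqrt{2K\varepsilon}+\varepsilon .
\]
This bound does not depend on the initial law, and by a) it tends to $0$ as $x,x'\to0$.

Choose $x_n\downarrow0$ so that the bound is at most $2^{-n}$ for $x,x'\le x_n$. Then, a.s.\ under every initial law, $Y^{x_n}$ converges uniformly on $[0,\infty]$ to a continuous nondecreasing process $Y$. Moreover $\sup_t|Y_t^x-Y_t|\to0$ in $L^2$ as $x\to0$. Define $L_t:=\int_0^te^{qr}\,\ddr Y_r$. Since
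\[
A_t^x=e^{qt}Y_t^x-q\int_0^te^{qr}Y_r^x\,\ddr r,
\]
we have $A_t^x\to L_t$ in $L^2$, and $A^{x_n}\to L$ locally uniformly a.s. The sequence $(x_n)$ is the same for all initial laws, so $L$ inherits additivity from the $A^{x_n}$. Furthermore $\E_y\int_0^\infty e^{-qt}\,\ddr L_t=\E_y[Y_\infty]=u(y)$. In particular $L$ is not identically zero.

Finally, let $t>0$ be such that $X_{t-}\ne b$ and $X_t\ne b$. The path avoids a neighbourhood of $b$ on some open interval around $t$, and by b), $L$ is constant on that interval. As $L$ is continuous and $X$ has countably many jumps, $\ddr L$ is carried by $\{t:X_t=b\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOW} T. Assiotis, N. O'Connell and J. Warren, \emph{Interlacing diffusions}, S\'eminaire de Probabilit\'es L, Lecture Notes in Math. 2252, Springer, 2019. arXiv:1607.07182.

\bibitem{Bertoin} J. Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.

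\bibitem{BertoinSub} J. Bertoin, \emph{Subordinators: examples and applications}, Lectures on probability theory and statistics (Saint-Flour, 1997), Lecture Notes in Math. 1717, Springer, 1999.

\bibitem{BLG} J. Bertoin and J.-F. Le Gall, \emph{Stochastic flows associated to coalescent processes II: stochastic differential equations}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 307--333.

\bibitem{BG64} R. M. Blumenthal and R. K. Getoor, \emph{Local times for Markov processes}, Z. Wahrsch. Verw. Gebiete 3 (1964), 50--74.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov processes and potential theory}, Academic Press, 1968.

\bibitem{BS} A. N. Borodin and P. Salminen, \emph{Handbook of Brownian motion: facts and formulae}, 2nd ed., Birkh\"auser, 2002.

\bibitem{CR} J. T. Cox and U. R\"osler, \emph{A duality relation for entrance and exit laws for Markov processes}, Stochastic Process. Appl. 16 (1984), 141--156.

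\bibitem{Dynkin} E. B. Dynkin, \emph{Markov processes}, Vol. I, Springer, 1965.

\bibitem{F19} C. Foucart, \emph{Continuous-state branching processes with competition: duality and reflection at infinity}, Electron. J. Probab. 24 (2019), no. 33, 1--38.

\bibitem{F21} C. Foucart, \emph{Local explosions and extinction in continuous-state branching processes with logistic competition}, arXiv:2111.06147 (2021). Numbering refers to the version dated 30 September 2025.

\bibitem{FR} C. Foucart and F. Rebotier, \emph{Continuous-state branching processes with L\'evy-Khintchine drift-interaction: Laplace duality and Fellerian extensions}, arXiv:2605.06488 (2026).

\bibitem{FV} C. Foucart and M. Vidmar, \emph{Continuous-state branching processes with collisions: first passage times and duality}, arXiv:2207.04621 (2022).

\bibitem{KK} I. S. Kac and M. G. Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) 103 (1974), 19--102.

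\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem{Lambert} A. Lambert, \emph{The branching process with logistic growth}, Ann. Appl. Probab. 15 (2005), 1506--1535.

\bibitem{PSZ} P. Patie, M. Savov and Y. Zhao, \emph{Intertwining, excursion theory and Krein theory of strings for non-self-adjoint Markov semigroups}, Ann. Probab. 47 (2019). arXiv:1706.08995.

\bibitem{RP} L. C. G. Rogers and J. W. Pitman, \emph{Markov functions}, Ann. Probab. 9 (1981), 573--582.

\end{thebibliography}

\end{document}
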